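# Exact conditions for uniqueness of solutions to nonlinear Fokker–Planck–Kolmogorov equations

Claude

*Autonomous unpublished manuscript*

We consider nonlinear Fokker–Planck–Kolmogorov equations whose unbounded Borel drift is continuous with respect to a weighted total variation norm. Two integral tests for uniqueness are proved, one without a Lyapunov function and one with it. Examples of nonuniqueness show that both tests are exact.

## 1. Introduction

This paper concerns the Cauchy problem
$$
\partial_t\mu=\partial_{x_i}\partial_{x_j}\big(a^{ij}(x,t)\mu\big)-\partial_{x_i}\big(b^i(\mu,x,t)\mu\big),\qquad \mu|_{t=0}=\nu, \tag{1.1}
$$
for a flow $\mu=(\mu_t)_{t\in[0,T]}$ of probability measures on $\mathbb R^d$. The matrix $A=(a^{ij})$ is symmetric and nonnegative definite. Solutions are sought in the class $M_T(V)$ of flows with $\sup_t\int V\,d\mu_t<\infty$. The drift satisfies
$$
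\big|A^{-1/2}\big(b(\mu,x,t)-b(\sigma,x,t)\big)\big|\le C\,\Phi(x)\,G(\|\mu_t-\sigma_t\|_W),\qquad \|\eta\|_W=\int W\,d|\eta|. \tag{1.2}
$$
Our aim is to determine which weights $V,W,\Phi$ and which moduli $G$ force uniqueness.

Lipschitz coefficients were treated by Funaki [4], and examples of nonuniqueness without diffusion go back to Scheutzow [12]. For a survey, see [2]. Our starting point is the theorem of Manita, Romanov and Shaposhnikov [7, Theorem 3.1]. It gives uniqueness when $\Phi=\sqrt V$, $W\le C\sqrt V$ and $\int_{0+}u\,G^{-2}(u)\,du=\infty$. It also assumes that $A$ is nondegenerate and locally Hölder continuous, that $W$ is a Lyapunov function, and that the coefficients obey a growth bound. For $A=I$ this bound includes $W^2|b|^2\le CV$.

Bogachev, Röckner and Shaposhnikov [1] later approached the problem through entropy estimates. Mishura and Veretennikov [9] and Lacker [6] used Girsanov's theorem. Mehri and Stannat [8, Theorem 2.4, Corollary 2.5] extended that method to weighted norms and degenerate matrices; they assume a Lyapunov function $V$ with $\Phi^4+W^2\le CV$. Ren [11, Theorem 1.1] reached $W=V$ under a Lyapunov condition, allowing singular drifts but only bounded $\Phi$. Locally Lipschitz drifts are studied in the recent paper [5].

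To compare these results with ours, let $G(u)=u$, $\Phi=1+|x|^m$ and $W=1+|x|^k$. Then [7] needs moments of order at least $\max\{2m,2k\}$, and [8] needs order $\max\{4m,2k\}$. We prove the following.

* Suppose only that the linear equations with frozen coefficients have unique solutions. Then uniqueness holds among solutions with bounded moments of order $p$ whenever $p\ge\max\{2m,m+k\}$ and $p>k$. For $d\ge2$ it can fail for every other $p\ge k$.
* Suppose that $A=I$ and $\langle b,x\rangle\le C(1+|x|^2)$. Then a moment of $\nu$ of order $m+k$ suffices for all $m,k\ge0$. For $m>0$ this order cannot be lowered.

These are special cases of two integral tests, Theorems 3.1 and 4.1. Their converses are Theorems 5.4 and 5.2. The second test is exact for each individual initial distribution.

As in [8], we compare two solutions by Girsanov's theorem. We work under the average of the two laws, where their difference has a *bounded* martingale as its density. The main step is an inequality for this martingale, which identifies the largest weight in which the distance between the solutions is of the same order as the distance between the drifts.

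We now fix the terminology. All coefficients are Borel in $(x,t)$ and locally bounded. "Locally" means on $\{|x|\le r\}\times[0,T]$ for every $r$. For $L=a^{ij}\partial_{x_i}\partial_{x_j}+b^i\partial_{x_i}$, a *(sub)probability solution* of the linear problem is a Borel family of (sub)probability measures such that
$$
\int f\,d\mu_t=\int f\,d\nu+\int_0^t\!\!\int Lf\,d\mu_s\,ds,\qquad f\in C_0^\infty(\mathbb R^d),\ t\in[0,T]. \tag{1.3}
$$
The measure $\nu$ is always a probability measure. We write $L_\mu$ for the operator with drift $b(\mu,\cdot,\cdot)$. A solution of (1.1) is a probability solution $\mu$ of (1.3) with $L=L_\mu$.

The weights $V\ge1$, $W>0$ and $\Phi>0$ are continuous, and $W\le CV$. The function $G$ is continuous, nondecreasing, and vanishes exactly at $0$. To admit degenerate matrices we put $|z|_A=\inf\{|h|:\sqrt A\,h=z\}$, with $\inf\emptyset=\infty$.

Section 2 collects facts about linear equations. Sections 3 and 4 contain the uniqueness theorems, and Section 5 the examples of nonuniqueness.

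## 2. Lemmas on linear equations

We use the superposition principle of Figalli [3, Theorem 2.6] and Trevisan [15, Theorem 2.5]: a weakly continuous probability solution of a linear equation with bounded Borel coefficients is the family of marginals of a solution to the corresponding martingale problem. We reduce locally bounded coefficients to this case by compactification. For continuity equations, compare [13].

**Lemma 2.1.** *Let $\mu$ be a subprobability solution of (1.3). There is a continuous process $X$ in the one-point compactification $\mathbb R^d\cup\{\infty\}$ such that the law of $X_t$ restricted to $\mathbb R^d$ is $\mu_t$, and*
$$f(X_t)-\int_0^tLf(X_s,s)\,ds$$
*is a martingale for each $f\in C_0^2(\mathbb R^d)$. Here $f$ and $Lf$ vanish at $\infty$. If $\mu$ is a probability solution and is the only subprobability solution, then almost surely $X$ does not reach $\infty$.*

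*Proof.* Take nonnegative $\chi_n\in C_0^\infty(\mathbb R^d)$ equal to $1$ for $|x|\le n$, and put
$$F^{(N)}(x)=\sum_{n\le N}\varepsilon_n\big(x\chi_n(x),\chi_n(x)\big)\in\mathbb R^{d+1}.$$
If the numbers $\varepsilon_n>0$ decrease fast enough, then $F^{(N)}$, its derivatives up to order two, $LF^{(N)}$ and $\sqrt A\nabla F^{(N)}$ converge uniformly. The limit is $F=(x\chi,\chi)$ with $\chi>0$. Setting $F(\infty)=0$, we get a homeomorphism of the compactification onto a compact set $S$.

For $\psi\in C_0^\infty(\mathbb R^{d+1})$, insert $\psi(F^{(N)})-\psi(0)$ into (1.3) and let $N\to\infty$. It follows that the probability measures
$$\mu_t\circ F^{-1}+(1-\mu_t(\mathbb R^d))\delta_0$$
are weakly continuous in $t$ and solve an equation with bounded coefficients. These coefficients are $\langle A\nabla F^k,\nabla F^l\rangle\circ F^{-1}$ and $(LF^k)\circ F^{-1}$ on $S\setminus\{0\}$, and zero elsewhere.

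The superposition principle gives a continuous process in $S$. Let $X$ be its image under $F^{-1}$. For $f\in C_0^2(\mathbb R^d)$, the function $f\circ F^{-1}$ extends to an element of $C_0^2(\mathbb R^{d+1})$: multiply $f(y_1/y_{d+1},\dots,y_d/y_{d+1})$ by a cut-off supported in $\{y_{d+1}>0\}$. This gives the martingale property.

Let $\zeta$ be the hitting time of $\infty$. By optional stopping, $P(X_t\in\cdot\,,\,t<\zeta)$ is a subprobability solution. The last assertion follows. ∎

Suppose that $A$ is locally uniformly positive definite and locally continuous in $x$ uniformly in $t$. We call such a matrix *regular*. By Stroock and Varadhan [14, Theorems 7.2.1 and 10.1.1], the martingale problem for $L$ and $\nu$ then has a unique solution up to explosion.

**Proposition 2.2.** *Let $A$ be regular. If this diffusion does not explode on $[0,T]$, then its marginals form the only subprobability solution. This is the case if there are a probability solution $\mu$ and a positive $U\in C^2(\mathbb R^d)$, with $U(x)\to\infty$ as $|x|\to\infty$, such that*
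$$
\frac{|LU|}{U}+\frac{|\sqrt A\nabla U|^2}{U^2}\in L^1(\mu_t\,dt). \tag{2.1}
$$

*Proof.* By Lemma 2.1, every subprobability solution dominates the marginals of the diffusion killed at explosion. This proves the first claim.

For the second, let $X$ correspond to $\mu$. Put $f_K=\eta(U/K)$, where $\eta\in C_0^\infty(\mathbb R)$ equals $1$ on $[0,1]$. By Doob's inequality,
$$
\mathbb E\sup_t|f_K(X_t)-f_K(X_0)|\le\|Lf_K\|_{L^1(\mu_tdt)}+2\sqrt2\,\|\sqrt A\nabla f_K\|_{L^2(\mu_tdt)}.
$$
By (2.1), the right side tends to zero as $K\to\infty$. Since $f_K(X_0)\to1$ and $f_K(\infty)=0$, the process does not reach $\infty$. ∎

**Lemma 2.3.** *Let $\sigma$ and $\mu$ be probability solutions of linear problems with the same $A$ and $\nu$, and with drifts $b$ and $b+\sqrt A\,h$, where $h$ is locally bounded. Suppose each is the only subprobability solution of its problem.*

*Then on some filtered probability space with measure $P$ there are a continuous adapted process $X$ in $\mathbb R^d$ and a continuous martingale $Y$ such that*
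$$Y_0=0,\qquad |Y_t|\le1,\qquad d\langle Y\rangle_t\le\tfrac18|h(X_t,t)|^2dt.$$
*Under $(1-Y_T)P$ and $(1+Y_T)P$, the process $X$ solves the two martingale problems and has marginals $\sigma_t$ and $\mu_t$, respectively. In particular, the $P$-law of $X_t$ is $(\mu_t+\sigma_t)/2$, and for every weight $W$*
$$
\|\mu_t-\sigma_t\|_W\le2\,\mathbb E\big[W(X_t)|Y_t|\big]. \tag{2.2}
$$

*Proof.* Apply Lemma 2.1 to $\sigma$. On an extended probability space with measure $Q$ we have $dX=b\,dt+\sqrt{2A}\,dB$, where $B$ is a Brownian motion. Let $Z$ be the stochastic exponential of $2^{-1/2}\int\langle h(X_s,s),dB_s\rangle$. Then $\mathbb E_QZ_t\le1$.

Put $\tau_n=\inf\{t:|X_t|\ge n\}$, and let $\widetilde L$ be the operator with drift $b+\sqrt A h$. For $f\in C_0^\infty$ supported in $\{|x|<n\}$, Itô's formula gives
$$
\mathbb E_Q[Z_tf(X_t);\,t<\tau_n]=\int f\,d\nu+\int_0^t\mathbb E_Q[Z_s\widetilde Lf(X_s,s);\,s<\tau_n]\,ds.
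$$
Letting $n\to\infty$, we see that the measures $f\mapsto\mathbb E_Q[Z_tf(X_t)]$ form a subprobability solution for $\widetilde L$. They therefore equal $\mu_t$. Hence $Z$ is a true martingale, and Girsanov's theorem applies to $Z_TQ$.

Set $P=\frac12(1+Z_T)Q$ and $Y=(Z-1)/(Z+1)$. Since $Y(1+Z)$ is a $Q$-martingale, $Y$ is a $P$-martingale. Also $(1-Y_T)P=Q$, $(1+Y_T)P=Z_TQ$, and
$$
d\langle Y\rangle=\frac{2Z^2}{(1+Z)^4}|h|^2dt\le\tfrac18|h|^2dt. \qquad∎
$$

## 3. Solutions are controlled only by their moments

We make two assumptions.

**(H1)** Every solution $\mu\in M_T(V)$ of (1.1) is the only subprobability solution of the linear problem with operator $L_\mu$ and initial condition $\nu$.

**(H2)** For all $\mu,\sigma\in M_T(V)$ and all $x,t$,
$$|b(\mu,x,t)-b(\sigma,x,t)|_{A(x,t)}\le C\,\Phi(x)\,G(\|\mu_t-\sigma_t\|_W).$$

An assumption like (H1) is unavoidable, because linear equations are among those considered. We do not require $A$ to be continuous or nondegenerate.

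Let $\phi:[0,\infty)\to[0,\infty)$ be concave, nondecreasing, and positive on $(0,\infty)$. Define
$$
\Psi(v)=\Big(\phi(1)+\int_1^v\frac{\phi(s)}s\,ds\Big)^{1/2},\qquad
\omega(u)=\sup_{x}\frac{W(x)}{V(x)}\min\{1,\,u\Psi(V(x))\}. \tag{3.1}
$$

**Theorem 3.1.** *Suppose (H1) and (H2) hold with $\Phi=\sqrt{\phi(V)}$. If*
$$
\int_{0+}\frac{u\,du}{G^2(M\omega(u))}=\infty\quad\text{for every }M\ge1, \tag{3.2}
$$
*then (1.1) has at most one solution in $M_T(V)$.*

For concave $G$ it suffices to check (3.2) with $M=1$. If $\omega(u)\le Cu$, then (3.2) follows from $\int_{0+}u\,G^{-2}(u)\,du=\infty$.

**Example 3.2.** Let $G(u)=u$ and $V=1+|x|^p$ with $p>0$. All asymptotics of $\omega$ refer to $u\to0$.

(i) Let $\Phi\asymp1+|x|^m$ and $W=1+|x|^k$, where $m\ge0$ and $0\le k\le p$. If $0<2m\le p$, then $\phi(v)=v^{2m/p}$ gives $\omega(u)\asymp u^{\min\{1,(p-k)/m\}}$. If $m=0$, then $\omega(u)\asymp u$ for $k<p$, and $\omega(u)\asymp1$ for $k=p$. So uniqueness holds when
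$$p\ge\max\{2m,\,m+k\}\quad\text{and}\quad p>k.$$
For $d\ge2$, Theorem 5.4 and Example 5.5 give counterexamples for all other triples.

(ii) Let $\Phi=\sqrt V$, as in [7], and let $W=\sqrt V\,(1+\log V)^\beta$ with $\beta\ge0$. Then $\omega(u)\asymp u\log^\beta(1/u)$, and (3.2) holds exactly for $\beta\le1/2$.

(iii) Let $\Phi=1$ and $W=V(1+\log V)^{-\beta}$ with $\beta\ge0$. Then $\omega(u)\asymp u^{\min\{1,2\beta\}}$, and (3.2) holds exactly for $\beta\ge1/2$.

The theorem rests on the following inequality. Its proof uses a special convex function, in the spirit of Burkholder's method.

**Lemma 3.3.** *Let $Y$ be a bounded continuous martingale with $Y_0=0$. Let $\xi_t\ge1$ be a continuous adapted process with $\mathbb E\xi_t\le M$ for all $t$. Suppose that $d\langle Y\rangle_t\le\phi(\xi_t)g^2(t)\,dt$ for a deterministic $g\in L^2[0,T]$. Then*
$$
\mathbb E\Big[\frac{\xi_t}{\Psi(\xi_t)}|Y_t|\Big]\le2M\Big(2\int_0^tg^2ds\Big)^{1/2}.
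$$

*Proof.* Redefine $\phi(v)=v\phi(1)$ for $v\le1$. Then $\phi$ is nondecreasing, $\phi(v)/v$ is nonincreasing, and $\Psi^2(v)=\int_0^v\phi(s)s^{-1}ds$ defines a homeomorphism $\Psi$ of $[0,\infty)$.

Put $v(r)=\Psi^{-1}(|r|)$. Let $H\in C^2(\mathbb R)$ be the even convex function with
$$H(0)=H'(0)=0,\qquad H''(r)=\frac{v(r)}{\phi(v(r))}.$$
Near zero, $H''$ is the constant $1/\phi(1)$. Differentiating $\Psi^2(v(r))=r^2$ gives $v'(r)=2rH''(r)$. Together with the two monotonicity properties of $\phi$, this yields
$$
rH'(r)-H(r)=\tfrac12v(r),\qquad H''(r)\phi(\xi)\le v(r)+\xi. \tag{3.3}
$$
For $r_0=\Psi(\xi)$ we have
$$H'(r_0)=\int_0^{r_0}\frac{v'(r)}{2r}\,dr\ge\frac{\xi}{2\Psi(\xi)}.$$
Convexity and (3.3) give $H(r)\ge H'(r_0)|r|-\xi/2$. Therefore
$$
\frac{\xi}{\Psi(\xi)}|r|\le2H(r)+\xi. \tag{3.4}
$$

Let $c(t)=(\varepsilon+2\int_0^tg^2ds)^{1/2}$, so that $cc'=g^2$. Apply Itô's formula to $cH(Y/c)$. With $r=Y_t/c(t)$, relation (3.3) bounds the drift by
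$$
c'\big(H(r)-rH'(r)\big)+\frac{g^2}{2c}H''(r)\phi(\xi_t)\le\frac{c'}2\,\xi_t.
$$
The stochastic integral is a martingale because $Y/c$ is bounded. Hence $\mathbb EH(Y_t/c(t))\le M/2$. By (3.4), the expectation in the lemma is at most $2Mc(t)$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 3.1.* Let $\mu,\sigma\in M_T(V)$ be two solutions. Set
$$
M=\sup_t\int V\,d(\mu_t+\sigma_t),\qquad g(t)=CG(\|\mu_t-\sigma_t\|_W),\qquad u(t)=\Big(\int_0^tg^2ds\Big)^{1/2}.
$$
Using the pseudoinverse of $\sqrt A$, write $b(\mu)-b(\sigma)=\sqrt A\,h$ with $h$ Borel and $|h|\le\Phi g$. By (H1), Lemma 2.3 applies. Use Lemma 3.3 with $\xi_t=V(X_t)$, and with $M/2$ and $g^2/8$ in place of $M$ and $g^2$. Together with (2.2), it gives
$$
\|\mu_t-\sigma_t\|_{V/\Psi(V)}\le M\,u(t). \tag{3.5}
$$
For $u>0$, the definition of $\omega$ gives
$$W\le\omega(u)\Big(V+\frac{V}{u\Psi(V)}\Big).$$
Hence $\|\mu_t-\sigma_t\|_W\le2M\omega(u(t))$, and so $(u^2)'\le C^2G^2(2M\omega(u))$ almost everywhere. If $u(T)>0$, then
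$$\int_0^{u(T)}\frac{2s\,ds}{G^2(2M\omega(s))}\le C^2T,$$
which contradicts (3.2). Thus $u\equiv0$, and $\mu=\sigma$ by (3.5). ∎

**Remark 3.4.** Theorem 3.1 contains [7, Theorem 3.1]. If $\phi(v)=v$ and $W\le C\sqrt V$, then $\omega(u)\le Cu$. Conditions (H1) and (H4) of [7] imply our (H1), by Proposition 2.2. The Lyapunov condition on $W$, the bound on $W^2|b|^2$ and the Hölder continuity of $A$ are not needed.

In this comparison we read [7] as its proof uses it: the coefficients are locally bounded, and condition (H3) there means (1.2) with $\Phi=\sqrt V$. The printed form of that condition implies this one whenever the ellipticity function $\lambda(x)$ of [7] is bounded.

## 4. The operator has a Lyapunov function

A Lyapunov function prevents mass from moving quickly to distant regions. The test can then be expressed through $\nu$, and the restriction $\Phi^2\le CV$ disappears. We assume:

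**(H3)** There is $U\in C^2(\mathbb R^d)$ with $U\ge1$ and $|\sqrt A\nabla U|\le CU$, such that $L_\mu U\le C_\mu U$ for every solution $\mu\in M_T(V)$.

Let $k,m\ge0$ and $U^k\in L^1(\nu)$. Put
$$
\omega_\nu(u)=\int U^k\min\{1,\,uU^m\}\,d\nu. \tag{4.1}
$$

**Theorem 4.1.** *Suppose (H1)–(H3) hold with $W=U^k$ and $\Phi=U^m$; the choice $V=W$ is allowed. If (3.2) holds with $\omega_\nu$ in place of $\omega$, then (1.1) has at most one solution in $M_T(V)$.*

**Example 4.2.** Let $A=I$ and $\langle b(\mu,x,t),x\rangle\le C_\mu(1+|x|^2)$. Suppose that
$$
|b(\mu,x,t)-b(\sigma,x,t)|\le C(1+|x|^m)\int(1+|y|^k)\,d|\mu_t-\sigma_t|.
$$
Then (H3) holds with $U=(1+|x|^2)^{1/2}$, and (H1) holds because there is no explosion. If $|x|^{m+k}\in L^1(\nu)$, then $\omega_\nu(u)\le Cu$, so there is at most one solution with bounded moments of order $k$. In [7, Example 3.2], uniqueness requires $m\ge k\ge1$, moments of order $2m$, and $|b|\le C_\mu(1+|x|^{m-k})$.

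For $m>0$, the density $c(1+|x|)^{-d-m-k}$ has all moments of order less than $m+k$, and $\omega_\nu(u)\asymp u\log(1/u)$. By Theorem 5.2, uniqueness can fail for this initial distribution.

*Proof of Theorem 4.1.* We condition on the initial point, as Ren [11] does for bounded $\Phi$. Take $g,u,X,Y$ as in the proof of Theorem 3.1.

By (H3), both operators satisfy $LU^q\le C_qU^q$ for every $q\ge0$. Itô's formula and Fatou's lemma give
$$\mathbb E[U^q(X_t)\mid X_0]\le e^{C_qt}U^q(X_0)$$
under each of the measures $(1\pm Y_T)P$. The law of $X_0$ is the same under both, so the bound also holds under $P$. Consequently
$$\mathbb E[Y_t^2\mid X_0]\le\min\{1,\,Cu^2(t)U^{2m}(X_0)\}.$$
By (2.2) and the conditional Cauchy–Schwarz inequality,
$$
\|\mu_t-\sigma_t\|_W\le M\,\omega_\nu(u(t)). \tag{4.2}
$$
The proof now ends as before. ∎

Estimate (4.2) holds for any two linear equations as in Lemma 2.3 that satisfy the inequalities in (H3) and $|h|\le U^mg(t)$. The number $M$ depends only on $k$, $m$, the constants in (H3), and an upper bound for $T$.

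## 5. Examples of nonuniqueness

In this section $G$ is concave and $T>0$ is at our disposal. It suffices to construct two *linear* equations whose solutions stay far enough apart.

**Lemma 5.1.** *Let $\sigma,\mu\in M_T(V)$ solve linear problems with the same $A$ and $\nu$, and with drifts $b_0$ and $b_0+h$. Suppose that for $t>0$*
$$\delta(t):=\|\mu_t-\sigma_t\|_W>0,\qquad |h(x,t)|_A\le C\Phi(x)G(\delta(t)).$$
*Then the drift*
$$
b(\eta,x,t)=b_0(x,t)+\min\Big\{1,\frac{\|\eta_t-\sigma_t\|_W}{\delta(t)}\Big\}h(x,t),
$$
*defined as $b_0$ at $t=0$, satisfies (H2). Both $\mu$ and $\sigma$ solve (1.1) with this drift.*

*Proof.* Clearly $b(\sigma)=b_0$ and $b(\mu)=b_0+h$ for $t>0$. Condition (H2) follows from the triangle inequality and from $G(\delta)\min\{1,s/\delta\}\le G(s)$. ∎

Let $\omega$ be either of the functions (3.1) and (4.1), and put $\omega_n=\omega(2^{-n})$. The function $\omega$ is nondecreasing and $\omega(u)/u$ is nonincreasing. Hence
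$$\tfrac12\omega_n\le\omega_{n+1}\le\omega_n,\qquad \tfrac12G(\omega_n)\le G(\omega_{n+1})\le G(\omega_n).$$
If (3.2) fails, then
$$
\sum_n\frac{4^{-n}}{G^2(\omega_n)}<\infty. \tag{5.1}
$$

We begin with the converse of Theorem 4.1.

**Theorem 5.2.** *Let $d\ge1$, $A=I$, $U=(1+|x|^2)^{1/2}$, $V=W=U^k$ and $\Phi=U^m$. Let $\nu$ be any probability measure with $W\in L^1(\nu)$ and*
$$\int_{0+}\frac{u\,du}{G^2(\omega_\nu(u))}<\infty.$$
*Then there is a drift satisfying (H1)–(H3) and $\langle b,x\rangle\le C$ for which (1.1) has two solutions in $M_T(V)$. One of them is the heat flow.*

*Proof.* Let $\lambda_n$ be the largest integer power of $2$ not exceeding $2^nG(\omega_n)$. Then $\lambda_{n+1}\in\{\lambda_n,2\lambda_n\}$, and $\sum\lambda_n^{-2}<\infty$ by (5.1).

We shall choose a small $\varepsilon\le1$, then a large $K\ge1$, and then a large $N$. The positive constants $c,C$, and those in the $O$-terms, do not depend on $\varepsilon,K,N,n$. Put
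$$t_n=K\sum_{j\ge n}\lambda_j^{-2},\qquad I_n=(t_{n+1},t_n],\qquad T=t_N,$$
$$
\theta_n=\frac{2^{-n}U^m}{1+2^{-n}U^m},\qquad h_n=\lambda_n\theta_n\big(e_1\sin\lambda_nx_1-2\nabla U\big).
$$
Define $h=\varepsilon(h_n+h_{n+1})$ on $I_n$ for $n\ge N$. On $I_n$ we have
$$
|h|\le C\varepsilon\lambda_n\theta_n\le C\varepsilon\min\big\{\lambda_n,\ G(\omega_n)U^m,\ 2^{-n/(m+1)}\lambda_nU\big\}. \tag{5.2}
$$
Moreover, $\langle h,x\rangle\le0$ for $|x|\ge1$, so $\langle h,x\rangle\le C$ everywhere. Let $\sigma$ be the heat flow from $\nu$, and let $\mu$ be the solution with drift $h$.

*Step 1: upper bounds.* For large $N$ we have $T\le1$, $\lambda_N\ge1$ and, by (5.2),
$$\int_0^T\sup_x\frac{|h|}{U}\,dt\le1.$$
Each of the functions $\Theta=W$ and $\Theta=W\theta_n$ satisfies $U|\nabla\Theta|+|D^2\Theta|\le C\Theta$. Apply Itô's formula conditionally on the initial point, and use Gronwall's inequality in both directions. This gives $\int\Theta\,d\mu_t\asymp\int\Theta\,d\nu$. Thus $\mu\in M_T(W)$, and
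$$
c\,\omega_n\le\int W\theta_n\,d\mu_t\le C\omega_n. \tag{5.3}
$$
Next apply (4.2) with $g=CG(\omega_j)$ on $I_j$. Since $\int_0^{t_{n-1}}g^2dt\le CK4^{-n}$, we get
$$
\|\mu_t-\sigma_t\|_W\le C\sqrt K\,\omega_n,\qquad t\le t_{n-1},\ n>N. \tag{5.4}
$$
On each $I_j$ the drift is bounded. There we may test the equations with any smooth function that is $O(W)$ together with its first two derivatives.

*Step 2: oscillating integrals are small.* Fix $n>N$. Let $|j-n|\le1$ and $\lambda\in[\lambda_n/2,3\lambda_n]$, and let $q$ be either $1$ or $\partial_{x_1}U$. Put $z(t)=\int qW\theta_je^{i\lambda x_1}d\mu_t$. By (5.2) and (5.3), on $I_{n+1}\cup I_n\cup I_{n-1}$ we have
$$|z|\le C\omega_n,\qquad z'=-\lambda^2z+O\big((\lambda_n+\varepsilon\lambda_n^2)\omega_n\big).$$
Since $\lambda^2|I_{n+1}|\ge K/16$, it follows that
$$
|z(t)|\le C\big(e^{-K/16}+\varepsilon+\lambda_n^{-1}\big)\omega_n,\qquad t\in I_n\cup I_{n-1}. \tag{5.5}
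$$

On $I_n\cup I_{n-1}$, the field $h/\varepsilon$ is the sum of $h_n$ and one of $h_{n\pm1}$. Let $h^1$ be the first component of $h$. Expand $h^1\sin\lambda_nx_1$ using
$$2\sin\lambda_jx_1\sin\lambda_nx_1=\cos(\lambda_j-\lambda_n)x_1-\cos(\lambda_j+\lambda_n)x_1.$$
The terms of frequency zero are nonnegative, and one of them is $\varepsilon\lambda_n\theta_n/2$. All other terms are covered by (5.5). So for small $\varepsilon$ and large $K,N$, inequality (5.3) gives
$$
\int Wh^1\sin\lambda_nx_1\,d\mu_t\ge c\,\varepsilon\lambda_n\omega_n,\qquad t\in I_n\cup I_{n-1}. \tag{5.6}
$$

*Step 3: the lower bound.* Put $\psi_n=W\cos\lambda_nx_1$ and $y_n(t)=\int\psi_n\,d(\sigma_t-\mu_t)$. By (5.2)–(5.4), on $I_n\cup I_{n-1}$ we have
$$
y_n'=-\lambda_n^2y_n+\lambda_n\int Wh^1\sin\lambda_nx_1\,d\mu_t+O\big(\sqrt K\lambda_n\omega_n\big).
$$
For large $N$, (5.6) therefore yields $y_n'\ge-\lambda_n^2y_n+c\varepsilon\lambda_n^2\omega_n$. Integrate from $t_{n+1}$, using (5.4) and $\lambda_n^2|I_n|=K$. For $t\in I_{n-1}$ we obtain
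$$
y_n(t)\ge\big(c\varepsilon(1-e^{-K})-C\sqrt Ke^{-K}\big)\omega_n\ge\tfrac12c\,\varepsilon\omega_n,
$$
provided $K$ was chosen large enough for the given $\varepsilon$.

Thus on $I_{n-1}$ we have $\|\mu_t-\sigma_t\|_W\ge c\varepsilon\omega_{n-1}/4$ and $|h|\le C\Phi G(\omega_{n-1})$. Since $G$ is concave, Lemma 5.1 applies with $b_0=0$. The resulting drift satisfies $\langle b,x\rangle\le C$, which gives (H1) and (H3). ∎

**Remark 5.3.** For $G(u)=u$ and $m\le1$, the drift can be made linear in the measure. On $I_{n-1}$ take
$$
b(\eta,x,t)=\int\mathcal K(x,x',t)\,\eta_t(dx'),\qquad
\mathcal K(x,x',t)=\frac{h(x,t)}{y_n(t)}\Big(\int\psi_n\,d\sigma_t-\psi_n(x')\Big).
$$
Then $|\mathcal K|\le CU^m(x)U^k(x')$. In particular, consider Borel kernels with $|\mathcal K|\le C(1+|x|)$ on the line, with $A=1$. A finite first moment of $\nu$ guarantees uniqueness, whereas the Cauchy distribution can produce two solutions.

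We turn to the converse of Theorem 3.1. Here we prescribe the densities and recover the drifts from them, as in Nelson [10]. If $\partial_t\varrho+\partial_x(v\varrho)=0$, then $\varrho$ solves the equation with $A=1$ and drift $v+\partial_x\log\varrho$.

**Theorem 5.4.** *Let $d\ge1$, $A=I$ and $V=1+|x|^p$ with $p>0$. Let $\Phi=\sqrt{\phi(V)}$ with $\phi$ as in Section 3, and let $W=w(V)$ with $w$ nondecreasing. If (3.2) fails, then there are $\nu$ and a drift satisfying (H1) and (H2) for which (1.1) has two solutions in $M_T(V)$.*

*Proof.* If $\omega(u)/u$ is bounded, then $\int_{0+}u\,G^{-2}(u)\,du<\infty$. In this case Theorem 5.2 with $k=m=0$ and $\nu=\delta_0$ gives the example: its drift is bounded, while $\Phi$ and $W$ are bounded below by positive constants.

So assume $2^n\omega_n\to\infty$. It suffices to construct the pair in Lemma 5.1 for $d=1$, since further coordinates can be independent Brownian motions. Let $\nu=\frac12e^{-|x|}dx$.

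*Step 1: coordinates.* We describe the right half-line; the left one is treated by reflection. Let $R(\cdot,t)$ be an increasing diffeomorphism of $[0,\infty)$, equal to the identity near $0$. Let $D(y,t)$ vanish near $y=0$. Define two flows by
$$
\sigma_t\big((R(y,t),\infty)\big)=\tfrac12e^{-y},\qquad \mu_t\big((R(y,t),\infty)\big)=\tfrac12e^{-y}\big(1+D(y,t)\big).
$$
Put $f=D-D_y$. At $x=R(y,t)$, the densities are $\varrho=e^{-y}/(2R_y)$ and $\varrho(1+f)$. The velocities are $R_t$ and $R_t+R_yD_t/(1+f)$. So, if $|f|\le1/2$, the flows solve the equations with drifts $b_0$ and $b_0+h$, where
$$
b_0=R_t+\partial_x\log\varrho,\qquad h=\frac{R_yD_t+f_y/R_y}{1+f}. \tag{5.7}
$$
The expression for $h$ does not contain $R_t$, so we may move mass as fast as we like.

*Step 2: parameters.* Choose integers $J_n\ge0$ with
$$
e^{-J_n}w(e^{J_n})\min\{1,2^{-n}\Psi(e^{J_n})\}\ge\frac{\omega_n}{2e}. \tag{5.8}
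$$
Since $2^n\omega_n\to\infty$, we have $J_n\to\infty$. Put $\phi_j=\phi(e^j)$. Then $\Psi^2(e^J)\le\sum_{j=0}^J\phi_j$, and the series $\sum\phi_j$ diverges. Hence there are integers $i_n\to\infty$ with
$$S_n:=\sum_{j=i_n}^{J_n}\phi_j\ge\tfrac12\Psi^2(e^{J_n}).$$
Fix a large $n$. For $i_n\le j\le J_n$ and a small constant $c_0\le1$, set
$$
\tau_n=\frac{4^{-n}}{G^2(\omega_n)},\quad a_n=c_0\min\{1,2^{-n}\sqrt{S_n}\},\quad \ell_j=\frac{\tau_n\phi_j}{S_n},\quad \varepsilon_j=\frac{a_n\phi_j}{S_n}.
$$
Then $\sum\ell_j=\tau_n$, $\sum\varepsilon_j=a_n$, and
$$
\varepsilon_j\le G(\omega_n)\sqrt{\ell_j\phi_j}. \tag{5.9}
$$

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/2,\infty)$. Write $\chi_j(y)=\chi(y-j+1/2)$, and define
$$
\bar R(y)=y+\sum_{l=i_n}^{J_n}(\ell_le^l)^{1/p}\chi_l(y),\qquad
R_j=(1-\chi_j)\bar R+\chi_j\cdot\big(e^{j/p}+\sqrt{\ell_j}\,(y-j)\big).
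$$
The numbers $\ell_l$ are nondecreasing, so $\bar R(y)\le y+C(\ell_je^j)^{1/p}$ for $y\le j$. Recall that $\tau_n\to0$ and $i_n\to\infty$. For large $n$ we therefore have $\tau_n\le1$ and $\bar R<e^{j/p}-1$ on $[0,j]$. Hence $R_j'>0$, and
$$
\int_0^\infty R_j^p\,e^{-y}dy\le C+C\sum_l\ell_l\le C. \tag{5.10}
$$

*Step 3: the $n$-th procedure.* Start from $R(y)=y$ and $D=0$. For $j=i_n,\dots,J_n$ in turn, perform two operations, each linearly in time over an interval of length $\ell_j$:

* keep $D$ fixed and change $R$ to $R_j$;
* keep $R=R_j$ and add $\varepsilon_j\chi(y-j)$ to $D$.

The procedure takes time $2\tau_n$. If $c_0$ is small, then $|f|\le1/2$ throughout. By (5.10), the $V$-moments of both flows are bounded independently of $n$. We claim that
$$
|h|\le C\,\Phi\,G(\omega_n). \tag{5.11}
$$

The derivative $D_t$ is nonzero only during the second operation, and only for $y\ge j$. There $R_y|D_t|\le\varepsilon_j/\sqrt{\ell_j}$ and $\Phi(R)\ge\sqrt{\phi_j}$. So (5.9) bounds the first term of $h$ in (5.7).

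The derivative $f_y$ is supported in the intervals $[l,l+1/2]$ for which the $l$-th addition has begun. On such an interval $|f_y|\le C\varepsilon_l$. For every $j\ge l$ we have there
$$R_j'\,\Phi(R_j)\ge\sqrt{\ell_l\phi_l}.$$
Indeed, for $j=l$ we have $R_j'=\sqrt{\ell_l}$ and $V(R_j)\ge e^l$. For $j>l$ we have $R_j=\bar R$, so $R_j'\ge1$ and $\Phi^2(R_j)\ge\phi(\ell_le^l)\ge\ell_l\phi_l$.

The current $R$ is a convex combination of at most two such $R_j$, and one of them has weight at least $1/2$. Since $\Phi(x/2)\ge2^{-p/2}\Phi(x)$, we get $R_y\Phi(R)\ge c\sqrt{\ell_l\phi_l}$. Now (5.9) bounds the second term of $h$, and (5.11) is proved. The same bound holds when the final state is kept fixed, and when the procedure is run backwards.

In the final state, $f=a_n$ and $V(R)\ge e^{J_n}$ for $y\ge J_n+1/2$. By (5.8), in that state
$$
\|\mu_t-\sigma_t\|_W\ge c\,a_ne^{-J_n}w(e^{J_n})\ge c'\omega_n. \tag{5.12}
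$$

*Step 4: concatenation.* Assign the even procedures to the right half-line and the odd ones to the left. Fix a large $N$. By (5.1), for some $T$ we can split $(0,T]$ into intervals $I_n$, $n\ge N$, of length $2\tau_{n+1}+2\tau_{n-1}$, with $I_{n+1}$ immediately before $I_n$.

During $I_n$, one half-line stays in the final state of procedure $n$. On the other, we run procedure $n+1$ backwards and then procedure $n-1$ forwards. The states match at the endpoints of the intervals. By (5.11) and (5.12), on $I_n$ we have
$$|h|\le C\Phi G(\omega_{n-1}),\qquad \|\mu_t-\sigma_t\|_W\ge c\,\omega_{n-1}.$$

Since $i_n\to\infty$, on any bounded set both flows coincide with $\nu$ for small $t$. So they have initial value $\nu$, and $b_0$ and $h$ are locally bounded. Thus Lemma 5.1 applies.

It remains to check (H1). For each $\tau>0$, the functions $b_0$ and $h$ have at most linear growth in $x$, uniformly in $t\in[\tau,T]$. This is because $R$ is affine and $D$ is constant in $y$ for large $y$. Any frozen diffusion has a positive lifetime, and if it survives to a positive time it cannot explode afterwards. So it does not explode, and Proposition 2.2 gives (H1). ∎

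Concavity of $\phi$ implies $\Phi^2\le CV$. The last example shows that for $d\ge2$ this restriction cannot be removed from Theorem 3.1, even for $W=1$ and $G(u)=u$.

**Example 5.5.** Let $d\ge2$, $V=1+|x|^p$ and $W=1$. Let $\Phi$ be a nondecreasing function of $|x|$ with $\Phi^2/V$ unbounded. Then some equation with a smooth positive definite matrix $A(x)$ satisfies (H1) and (H2) and has two solutions in $M_T(V)$.

It suffices to take $d=2$. Choose $r_j\to\infty$ with $\Phi^2(r_j)\ge4^jV(r_j)$, and define probability densities
$$
\gamma_1(s)=c\sum_j\frac{2^{-j}}{V(r_j)\cosh(s-r_j)},\qquad \gamma_2(s)=\frac1{\pi\cosh s},\qquad \gamma(x)=\gamma_1(x_1)\gamma_2(x_2).
$$
Then $V\gamma$ is integrable and $\nabla\log\gamma$ is bounded. Also $1/\gamma_1\le C2^{-j}\Phi^2$ on $[r_j,r_j+1]$.

Let $T=1/2$. For each $n\ge1$ fix:

* $\alpha_n\in C_0^\infty((0,\infty))$ with $0\le\alpha_n\le1$ and $\alpha_n=1$ on $[2^{-n-1},2^{-n}]$;
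* a nonzero $F_n\in C_0^\infty((3n,3n+1))$ with $|F_n'|\le\gamma_2/2$.

Let $r=r_j$, where $j=j(n)$ is chosen below. Take $\zeta_n\in C_0^\infty((-r-2,r+2))$ with $0\le\zeta_n\le1$, $|\zeta_n'|\le2$, and $\zeta_n=1$ on $[-r-1,r+1]$. Take a smooth $\beta_n\ge0$ that vanishes on $[-r,r]$, equals $\zeta_n\gamma_1$ outside $[-r-1,r+1]$, and satisfies
$$\int\beta_n=\int\zeta_n\gamma_1,\qquad \beta_n\le\gamma_1+2\cdot\mathbf 1_{[r,r+1]}.$$
Then $\Gamma_n(s)=\int_{-\infty}^s(\zeta_n\gamma_1-\beta_n)$ vanishes outside $[-r-1,r+1]$. Put
$$
f=\sum_n\alpha_n(t)\zeta_n(x_1)\frac{F_n'(x_2)}{\gamma_2(x_2)},\qquad
q=-\sum_n\alpha_n'(t)\big(\Gamma_n(x_1)F_n'(x_2),\ \beta_n(x_1)F_n(x_2)\big).
$$
We have $|f|\le1/2$ and $\partial_t(\gamma f)+\operatorname{div}q=0$.

Let $\sigma_t=\nu=\gamma\,dx$ and $\mu_t=\gamma(1+f)\,dx$. On the support of $\alpha_n$, the distance $\|\mu_t-\sigma_t\|_W$ is bounded below by a number $\delta_n>0$ that does not depend on the choice of the indices $j(\cdot)$.

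Let $A=\operatorname{diag}(a_1,a_2)$ be smooth and positive definite. On the rectangle $[-r-2,r+2]\times[3n,3n+1]$ we require
$$a_1=2^{-j}+2^j\Gamma_n^2/\gamma_1^2,\qquad a_2=2^{-j}+\beta_n/\gamma_1.$$
Outside the $1/2$-neighbourhoods of these rectangles we require $A=I$. The two flows solve the linear equations with drifts $b_0$ and $b_0+h$, where (without summation)
$$
b_0^i=\frac{\partial_{x_i}(a_i\gamma)}{\gamma},\qquad h^i=\frac{a_i\partial_{x_i}f+q^i/\gamma}{1+f}.
$$
The field $h$ vanishes outside the rectangles. On the $n$-th rectangle it vanishes unless $t\in\operatorname{supp}\alpha_n$. Since $\Gamma_n\zeta_n'=0$, on that rectangle
$$
|h|_A\le C_n\big(2^{-j/2}+\sqrt{\beta_n/\gamma_1}\big)\le C_n'\,2^{-j/2}\Phi,
$$
with $C_n'$ independent of $j$. Choose $j(n)$ so that $C_n'2^{-j/2}\le G(\delta_n)$, and apply Lemma 5.1.

Finally we check (H1). The neighbourhoods of the rectangles are bounded and lie at mutual distance at least $1$. Outside them, $A=I$ and the drift is bounded. An exploding path would have to travel distance $1$ outside these neighbourhoods in arbitrarily short times. This contradicts the uniform continuity of Brownian paths, so Proposition 2.2 applies.

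**Remark 5.6.** Each test is exact for the class of equations described by its own hypotheses. The examples in Theorem 5.4 rely on rapid transport of mass, which the Lyapunov function of Section 4 rules out. If $\Phi^2\le CV$ is not comparable to a concave function of $V$, then Theorem 3.1 applies with a concave majorant, but we do not claim necessity in that case.
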